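\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\gpr}{g_{\mathrm{prod}}}
\newcommand{\gr}{g_{\mathrm{round}}}
\newcommand{\gh}{g_{\mathrm{hyp}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prob}{Singular Yamabe Problem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{criterion}{Bifurcation Criterion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular Yamabe metrics from hyperbolic triangles]{Periodic solutions to the singular Yamabe problem from hyperbolic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
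We give a simple proof of the theorem of Bettiol, Piccione and Santoro that the singular Yamabe problem on $\Sp^m\setminus\Sp^1$, $m\geq5$, has uncountably many bifurcating branches of periodic solutions. Our periods are generated by the half-turns about the midpoints of the sides of a hyperbolic triangle. The nondegeneracy needed for bifurcation, originally deduced from Wolpert's spectral theory of degenerating surfaces, follows here from the Schwarz lemma and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Every conformal class on a closed manifold contains a metric of constant scalar curvature. Once a closed set is removed from the manifold, the analogous question is the following.

\begin{prob}
Given a closed subset $\Lambda$ of a closed Riemannian manifold $(M,g)$, which complete metrics on $M\setminus\Lambda$ in the conformal class of $g$ have constant scalar curvature?
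\end{prob}

On the round sphere $(\Sp^m,\gr)$, positive scalar curvature forces $\dim\Lambda\leq(m-2)/2$, by work of Schoen and Yau~\cite{sy}. Solutions in this range were constructed by Schoen~\cite{schoen}, Mazzeo and Smale~\cite{ms}, and Mazzeo and Pacard~\cite{mp}, among others.

We consider the case of a great circle $\Lambda=\Sp^1$. On its complement, one can write
\[
\gr=\frac{1}{\cosh^{2} r}\,\big(g_{\Sp^{m-2}}+\dd r^2+\sinh^2 r\,\dd\vartheta^2\big).
\]
So the product metric $\gpr$ of $\Sp^{m-2}\times\Hy^2$ is a solution, with scalar curvature $(m-4)(m-1)$. A solution is \emph{periodic} if it is preserved by a discrete cocompact group of conformal transformations. Following Bettiol, Piccione and Santoro~\cite[\S3.2]{bps}, let $h_t$ be a path of hyperbolic metrics on a closed surface $\Sigma$. A \emph{branch} issuing from $(\Sigma,h_{t_*})$ is a sequence of constant scalar curvature metrics $g_q\to\gr\oplus h_{t_*}$ on $\Sp^{m-2}\times\Sigma$ such that, for some $t_q\to t_*$, the metrics $g_q$ and $\gr\oplus h_{t_q}$ are conformal, distinct, and of equal volume. The lifts of the $g_q$ to the universal cover are periodic solutions on $\Sp^m\setminus\Sp^1$. We give a new proof of the main result of \cite{bps}:

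\begin{mainthm}
Let $m\geq5$. The singular Yamabe problem on $\Sp^m\setminus\Sp^1$ has uncountably many branches of periodic solutions, issuing from pairwise nonisometric hyperbolic surfaces. Along each branch, the scalar curvature tends to $(m-4)(m-1)$.
\end{mainthm}

The proof in \cite{bps} pinches a closed geodesic of $\Sigma$, which changes the Morse index of the product metric. The same strategy was later used for fractional curvatures~\cite{bgm}. A covering argument of Bettiol and Piccione~\cite{bp} gives infinitely many periodic solutions, and minimization gives uncountably many \cite[Rem.~4.2]{bps}, but neither produces branches.

The difficulty is that a change of index is known to force bifurcation only in the presence of nondegeneracy. One needs a hyperbolic surface for which $m-4$ is \emph{not} an eigenvalue of the Laplacian. In \cite[Prop.~2.3]{bps}, this is supplied by a deep theorem of Wolpert on eigenvalue branches of degenerating surfaces.

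We keep the Morse index strategy of \cite{bps}, and replace Wolpert's theorem by counting. Take the equilateral hyperbolic triangle with angle sum $2\pi/n$, and fold each side at its midpoint to obtain a closed orbifold. By the Schwarz lemma, each positive eigenvalue strictly decreases with $n$, so it equals $m-4$ at most once. But only $O(\log M)$ eigenvalues have come down to $m-4$ by the time $n=M$. Hence, for most $n$, none of them equals $m-4$. We fix such an $n$, and raise the index by making the triangle long and thin.

A second simplification is to use only conformal factors defined on $\Hy^2$. For such $u>0$, the metric $u^{4/(m-2)}\gpr$ has scalar curvature $(m-4)(m-1)$ exactly when
\begin{equation}\label{eq:yamabe}
\Delta u=\tfrac{(m-2)(m-4)}{4}\Big(u^{\frac{m+2}{m-2}}-u\Big),
\end{equation}
where $\Delta\geq0$ is the Laplacian of $\Hy^2$. This is a problem in two dimensions, with no critical exponent and no volume constraint. Its linearization at $u=1$ is $\Delta v=(m-4)v$.

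The individual spectral estimates have precedents. Monotonicity of eigenvalues in the cone angles is due to Judge~\cite{judge}, and our proof of it uses the maximum principle argument of Ahlfors~\cite{ahlfors}. Much finer asymptotics for counting functions as cone angles shrink are given by Garbin and Jorgenson~\cite{gj}. Our test functions for thin triangles adapt those for collars in \cite[\S8.1]{buser}. What appears to be new is the use of monotonicity and counting together to avoid a prescribed eigenvalue. All three estimates are proved below.

Section~\ref{sec:spec} contains these estimates and the counting argument. In Section~\ref{sec:bif} we obtain solutions of \eqref{eq:yamabe} bifurcating from $u=1$, and in Section~\ref{sec:proof} we deduce the Main Theorem.

\section{Spectrum of folded triangles}\label{sec:spec}

Throughout, $\lambda=m-4\geq1$. For an integer $n\geq3$, let $\T_n$ be the set of compact hyperbolic triangles with labeled vertices and angle sum $2\pi/n$, up to congruence. The angles identify $\T_n$ with an open convex subset of a plane. Let $E_n\in\T_n$ be the equilateral triangle.

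For $T\in\T_n$, let $\sigma_1,\sigma_2,\sigma_3$ be the half-turns about the midpoints of the sides. By Poincar\'e's polygon theorem \cite[\S9.8]{beardon}, they generate a discrete group with fundamental domain $T$ and presentation
\begin{equation}\label{eq:group}
\Gamma_T=\big\langle\sigma_1,\sigma_2,\sigma_3:\ \sigma_1^2=\sigma_2^2=\sigma_3^2=(\sigma_1\sigma_2\sigma_3)^n=1\big\rangle.
\end{equation}
It contains the rotation by $2\pi/n$ about each vertex. Restriction to $T$ identifies the $\Gamma_T$-invariant functions in $H^1_{\mathrm{loc}}(\Hy^2)$ with
\[
X_T=\big\{v\in H^1(T):\text{on each side, $v$ is symmetric about the midpoint}\big\}.
\]
On invariant functions, $\Delta$ has discrete spectrum and smooth eigenfunctions. Let $i(T)$ be the number of eigenvalues in $[0,\lambda)$, with multiplicity, and let $\nu(T)\geq0$ be the multiplicity of $\lambda$. These are the index and nullity of the quadratic form
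\[
Q_T(v)=\int_T\big(|\nabla v|^2-\lambda v^2\big),\qquad v\in X_T.
\]

\subsection{Counting eigenvalues}
We first bound $i(T)+\nu(T)$ by the perimeter $|\partial T|$, using Neumann bracketing.

\begin{lemma}\label{lem:upper}
There is $C$, depending only on $\lambda$, such that $i(T)+\nu(T)\leq C(1+|\partial T|)$ for all $n\geq3$ and $T\in\T_n$.
\end{lemma}

\begin{proof}
On a convex Euclidean planar domain $K$ of diameter $d$, the Poincar\'e inequality $\min_{a\in\R}\int_K(v-a)^2\leq(d/\pi)^2\int_K|\nabla v|^2$ holds~\cite{payne}. In the Klein model, hyperbolic and Euclidean convexity agree, and the two metrics are comparable within distance $1$ of the origin. So the inequality holds with constant $cr^2$, where $c$ is universal, on every convex domain in a hyperbolic disk of radius $r\leq1$. Fix such an $r$ with $cr^2\lambda<1$.

Let $x_1,\dots,x_k$ be a maximal $r$-separated subset of $T$, and let $K_j$ be the set of points of $T$ for which $x_j$ is nearest. Each $K_j$ is convex and lies within distance $r$ of $x_j$. Thus $Q_T$ is positive definite on the functions with mean zero on every $K_j$, and hence $i(T)+\nu(T)\leq k$. The $k$ disks $B(x_j,r/2)$ are disjoint and lie in the $1$-neighborhood of $T$. This neighborhood has area $O(1+|\partial T|)$, because $T$ has area less than $\pi$.
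\end{proof}

\begin{lemma}\label{lem:lower}
Fix $n$, and let $T(\alpha)\in\T_n$ be the isosceles triangle with angles $(\alpha,\beta,\beta)$, where $0<\alpha<\frac{2\pi}n$ and $\beta=\frac\pi n-\frac\alpha2$. Then $i(T(\alpha))\to\infty$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Let $L$ be the length of the equal sides and $2b$ that of the base. Since $\cosh L=\cot\frac\alpha2\cot\beta$ and $\cosh b=\cos\frac\alpha2/\sin\beta$, we have $D:=\frac L2-b\to\infty$. Let $\rho$ be the distance to the apex, so that $\rho\geq L-b=\frac L2+D$ on the base.

If $\phi$ is an even Lipschitz function supported in $[-D,D]$, then $v=\phi(\rho-\frac L2)$ vanishes on the base and is symmetric on the other two sides. Thus $v\in X_{T(\alpha)}$. Using polar coordinates and the evenness of $\phi$,
\[
Q_{T(\alpha)}(v)=\alpha\sinh\tfrac L2\int_{-D}^D(\phi'^2-\lambda\phi^2)\cosh s\,\dd s.
\]
For $\phi=\psi/\sqrt{\cosh s}$, the integrand is $(\psi'-\frac12\psi\tanh s)^2-\lambda\psi^2\leq2\psi'^2-\frac12\psi^2$. The integral is therefore negative for every nonzero $\psi$ in the span of the functions $\cos\frac{(2j-1)\pi s}{2D}$, $1\leq j\leq\frac D{2\pi}$. Hence $i(T(\alpha))\geq\lfloor D/2\pi\rfloor$.
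\end{proof}

\subsection{Avoiding an eigenvalue}
Next, we compare consecutive equilateral triangles, cf.~\cite{judge}.

\begin{lemma}\label{lem:monotone}
For all $n\geq3$, we have $i(E_{n+1})\geq i(E_n)+\nu(E_n)$.
\end{lemma}

\begin{proof}
By the Riemann mapping theorem, there is a unique homeomorphism $F\colon E_n\to E_{n+1}$ that is conformal in the interior and matches the vertices, labeled counterclockwise. By uniqueness, $F$ intertwines the three reflection symmetries of the triangles. So it respects the symmetry of each side about its midpoint.

Write $F^*\gh=e^{2w}\gh$. Both metrics have curvature $-1$, so
\begin{equation}\label{eq:liouville}
\Delta w=1-e^{2w}.
\end{equation}
By Schwarz reflection, $F$ extends conformally across each open side, and $w$ extends evenly. To study a vertex, place it and its image at the origin of the Poincar\'e disk, so that the triangles are locally the sectors $0\leq\arg z\leq\theta$ and $0\leq\arg z\leq\theta'$, with $\theta'<\theta$. By reflection again, $\zeta\mapsto F(\zeta^{\theta/\pi})^{\pi/\theta'}$ extends conformally to a neighborhood of $0$. Hence $|F'(z)|$ is comparable to $|z|^{\theta'/\theta-1}$, and $w\to+\infty$ at the vertices.

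It follows that $w$ attains its minimum over $E_n$ away from the vertices, at a local minimum of the extended function. There $\Delta w\leq0$, so \eqref{eq:liouville} gives $\min w\geq0$. Being real-analytic and nonconstant, $w$ is positive almost everywhere.

Now let $v\neq0$ lie in the span of the eigenfunctions in $X_{E_n}$ with eigenvalue at most $\lambda$. The Dirichlet integral is conformally invariant, so the continuous function $v\circ F^{-1}$ belongs to $X_{E_{n+1}}$, and
\[
Q_{E_{n+1}}(v\circ F^{-1})=\int_{E_n}\big(|\nabla v|^2-\lambda e^{2w}v^2\big)<Q_{E_n}(v)\leq0.
\]
Thus $Q_{E_{n+1}}$ is negative definite on a space of dimension $i(E_n)+\nu(E_n)$.
\end{proof}

\begin{proposition}\label{prop:avoid}
There exists $n\geq3$ such that $\nu(E_n)=0$.
\end{proposition}

\begin{proof}
The side length $\ell_n$ of $E_n$ satisfies $\cosh\frac{\ell_n}2=1/(2\sin\frac{\pi}{3n})$, so $\ell_n=O(\log n)$. By Lemmas~\ref{lem:monotone} and~\ref{lem:upper},
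\[
\sum_{n=3}^{M-1}\nu(E_n)\leq i(E_M)=O(\log M).
\]
For large $M$, one of these $M-3$ nonnegative integers must vanish.
\end{proof}

\section{Bifurcations from the constant solution}\label{sec:bif}

From now on, fix $n$ as in Proposition~\ref{prop:avoid}, and set $T_0=E_n$.

\subsection{Variational setup}
Let $p_1,p_2,p_3\in\R^{2,1}$ be the vertices of $T\in\T_n$ in the hyperboloid model, chosen to depend real-analytically on the angles. Radial projection of $\sum x_jp_j$ to the hyperboloid gives a diffeomorphism from the simplex $\Omega=\{x_j\geq0,\ \sum x_j=1\}$ onto $T$. The half-turn exchanging $p_j$ and $p_k$ is linear, so it acts on the corresponding edge of $\Omega$ by exchanging $x_j$ and $x_k$. Thus all the spaces $X_T$ are identified with one closed subspace $X\subset H^1(\Omega)$. The metric pulled back to $\Omega$ is real-analytic in $(x,T)\in\Omega\times\T_n$.

Write $Q_T(v)=\langle J_Tv,v\rangle_X$ with $J_T$ self-adjoint. Then $J_T=P_T-(\lambda+1)K_T$, where $P_T$ represents $\int_T(|\nabla v|^2+v^2)$ and is positive and invertible, while $K_T$ represents $\int_Tv^2$ and is compact. Both are real-analytic in $T$.

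\begin{proposition}\label{prop:index}
There exists $T_1\in\T_n$ with $\nu(T_1)=0$ and $i(T_1)>i(T_0)$.
\end{proposition}

\begin{proof}
By the analytic Fredholm theorem \cite[Thm.~VI.14]{rs}, a real-analytic path of compact perturbations of the identity that is invertible at one point is invertible off a discrete set. This applies to $P_T^{-1}J_T$ along the path $T(\alpha)$, which passes through $T_0$. So $\nu(T(\alpha))=0$ for some arbitrarily small $\alpha$, and we conclude by Lemma~\ref{lem:lower}.
\end{proof}

Since we seek solutions $u=1+v$ near $1$, we may cut off the nonlinearity. Choose $f\in C_c^\infty(\R)$ such that, for $|v|\leq\frac12$, $f(v)$ is the right-hand side of \eqref{eq:yamabe} at $u=1+v$. Then $f(0)=0$ and $f'(0)=\lambda$. Let $\Phi$ be a primitive of $f$, and define
\[
\A_T\colon X\to\R,\qquad \A_T(v)=\int_T\big(\tfrac12|\nabla v|^2-\Phi(v)\big).
\]
As $f'$ is Lipschitz and $X\subset L^3(\Omega)$, this functional is $C^2$, and it is continuous in $(T,v)$ together with its first two derivatives. It has a critical point at $0$, with Hessian $J_T$.

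\subsection{Bifurcation}
As in \cite{bps}, we use the classical principle that a change of Morse index forces bifurcation. The version below is \cite[Thm.~2.1(i)]{pw}; for the Hessians in question, the spectral flow appearing there is the difference of the Morse indices.

\begin{criterion}
Let $\A_t$, $t\in[0,1]$, be $C^2$ functionals on a separable Hilbert space, continuous in $(t,v)$ together with their first two derivatives. Suppose that $0$ is a critical point of each $\A_t$, whose Hessian is a compact perturbation of a positive invertible operator. If the Hessians for $t=0$ and $t=1$ are invertible and have different Morse indices, then there are $t_q\to t_*\in(0,1)$ and nonzero critical points $v_q$ of $\A_{t_q}$ with $v_q\to0$.
\end{criterion}

\begin{theorem}\label{thm:bif}
For every continuous path $T_t\in\T_n$ from $T_0$ to $T_1$, there are $t_q\to t_*\in(0,1)$ and smooth, positive, nonconstant, $\Gamma_{T_{t_q}}$-invariant solutions $u_q$ of \eqref{eq:yamabe}, such that $\|u_q-1\|_{C^k(\Hy^2)}\to0$ for all $k$.
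\end{theorem}

\begin{proof}
By Propositions~\ref{prop:avoid} and~\ref{prop:index}, the criterion applies to $\A_{T_t}$. Regard the resulting critical points $v_q$ as invariant functions on $\Hy^2$. Testing against $\sum_{\gamma\in\Gamma_{T_{t_q}}}\varphi\circ\gamma$, for $\varphi\in C_c^\infty(\Hy^2)$, shows that $\Delta v_q=f(v_q)$ weakly on all of $\Hy^2$.

The triangles $T_t$ have equal areas and bounded diameters, so a disk of radius $2$ meets a bounded number of the tiles $\gamma T_{t_q}$. Hence $v_q\to0$ in $H^1$, uniformly over such disks. Since $|f(v)|\leq C|v|$, interior estimates give $v_q\to0$ in $H^2\subset C^{0,1/2}$, uniformly over unit disks. Schauder estimates then give $v_q\to0$ in every $C^k(\Hy^2)$.

For large $q$ we have $|v_q|\leq\frac12$, so $u_q=1+v_q$ is a positive solution of \eqref{eq:yamabe}. It is nonconstant, because $v_q\neq0$ and the only positive constant solution is $1$.
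\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

By Selberg's lemma \cite[\S7.6]{ratcliffe}, the finitely generated linear group \eqref{eq:group} has a torsion-free normal subgroup of finite index. The presentation is independent of $T\in\T_n$, so one such choice gives subgroups $\Pi_T\lhd\Gamma_T$ that vary continuously with $T$. Along a path $T_t$ from $T_0$ to $T_1$, the closed surfaces $\Hy^2/\Pi_{T_t}$ form a continuous path in Teichm\"uller space. As usual, we write them as $(\Sigma,h_t)$, with $h_t$ continuous in the $C^\infty$ topology, see~\cite{ee}.

The functions $u_q$ of Theorem~\ref{thm:bif} descend to $(\Sigma,h_{t_q})$ and converge smoothly to $1$. Set
\[
g_q=c_q\,u_q^{4/(m-2)}\,(\gr\oplus h_{t_q}),
\]
where the constants $c_q\to1$ are chosen so that $g_q$ and $\gr\oplus h_{t_q}$ have equal volume. These two metrics are distinct, as $u_q$ is nonconstant. Moreover, $g_q\to\gr\oplus h_{t_*}$ smoothly, and by \eqref{eq:yamabe} the scalar curvature of $g_q$ is $(m-4)(m-1)/c_q$. So $\{g_q\}$ is a branch along which the scalar curvature tends to $(m-4)(m-1)$.

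Since $\T_n$ is an open convex planar set, it contains uncountably many arcs from $T_0$ to $T_1$ that meet only at their endpoints. These give branches with pairwise distinct limit triangles $T_{t_*}$. Finally, a given closed surface $\Hy^2/\Pi$ is isometric to $\Hy^2/\Pi_T$ for only countably many $T\in\T_n$. Indeed, after moving $T$ by an isometry, $\Gamma_T$ lies in the normalizer of $\Pi$. This group is countable, because $\Hy^2/\Pi$ has finitely many isometries, and the vertices of $T$ are centers of rotations belonging to it. Thus our branches issue from uncountably many pairwise nonisometric surfaces.\qed

\begin{remark}
The lifted solutions on $\Sp^m\setminus\Sp^1$ also fall into uncountably many homothety classes, cf.~\cite[Rem.~4.1]{bps}. The disjoint arcs above provide uncountably many $T$ that carry a nonconstant $\Gamma_T$-invariant solution $u$. Let $G_u\supset\Gamma_T$ be the closed group of isometries of $\Hy^2$ preserving $u$. Its Lie algebra is a proper subspace of $\mathfrak{so}(2,1)\cong\R^{2,1}$, invariant under the rotation by $2\pi/n$ about each vertex $p_j$. The only nonzero proper invariant subspaces of that rotation are $\R p_j$ and $p_j^\perp$, so the Lie algebra is zero and $G_u$ is countable. As before, the conjugacy class of $G_u$ determines $T$ up to countably many choices. This class is a homothety invariant of $u^{4/(m-2)}\gpr$: by Liouville's theorem, a conformal diffeomorphism of $\Sp^m\setminus\Sp^1$ is a M\"obius map preserving $\Sp^1$, hence a product of isometries of $\Sp^{m-2}$ and $\Hy^2$.
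\end{remark}

\begin{remark}
The intermediate result \cite[Thm.~3.4]{bps} also allows one to prescribe the genus of $\Sigma$ and, approximately, the initial metric $h_0$. This refinement is not part of the Main Theorem, and our argument does not recover it, since the genus here depends on the choices of $n$ and $\Pi_T$.
\end{remark}

\end{document}
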